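\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[margin=1in]{geometry}

\newcommand{\vol}{\mathrm{vol}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}{Example}[section]

\begin{document}

\title{Turaev hyperbolicity from two right-angled polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Turaev's construction turns a diagram of a classical or virtual link into an alternating link in a thickened surface. Adams, Eisenberg, Greenberg, Kapoor, Liang, O'Connor, Pacheco-Tallaj and Wang proved that the diagram can always be chosen to make this alternating link hyperbolic, so that every link has a \emph{Turaev volume}. We give a short, direct proof. A three-crossing move produces a diagram whose Turaev surface has just two faces, and the link complement is then made of two copies of an explicit right-angled polyhedron. No hyperbolization theorem or primeness criterion is needed, and there are no exceptional cases.
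\end{abstract}

\maketitle

\section{Introduction}

Many links, both classical and virtual, are not hyperbolic. In \cite{AEG}, Adams, Eisenberg, Greenberg, Kapoor, Liang, O'Connor, Pacheco-Tallaj and Wang attach a hyperbolic volume to all of them by means of a surface introduced by Turaev in \cite{Turaev}. We begin by recalling how.

A \emph{crossing} of a diagram will always be a classical crossing. An \emph{edge} runs from one crossing to the next, ignoring virtual crossings, so a diagram with $n$ crossings has $2n$ edges. A \emph{thickened surface} is the orientable $I$-bundle $M$ over a closed surface $S$, which is twisted when $S$ is nonorientable. Its fibers are identified with $[-1,1]$ up to sign.

\begin{definition}
Let $D$ be a connected diagram. Take a disk around each crossing and a band along each edge, giving the band a half-twist when the two ends of the edge are both overpasses or both underpasses. Capping the boundary circles with disks gives the \emph{Turaev surface} $S_T(D)$. The diagram $D$, drawn on the disks and bands, determines a link $L_T(D)$ in the thickened surface over $S_T(D)$. Together these form the \emph{Turaev surface-link pair} of $D$.
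\end{definition}

A half-twist exchanges the two sides of the surface. Hence $L_T(D)$ is \emph{fully alternating}: over each edge it travels from an underpass to an overpass, and the faces of its projection are open disks.

\begin{definition}
Suppose $\chi(S)<0$. A link $K$ in the thickened surface $M$ over $S$ is \emph{tg-hyperbolic} if $M\setminus K$ has a complete hyperbolic metric of finite volume in which $\partial M$ is totally geodesic.
\end{definition}

When $\chi(S)\geq 0$, one first caps off spheres and removes tori from $\partial M$. We will not need to construct any such examples.

\begin{definition}
The \emph{Turaev volume} $\vol_T(L)$ of a link $L$ is the least volume of a tg-hyperbolic Turaev surface-link pair of a diagram of $L$. Allowing only classical diagrams gives the \emph{classical Turaev volume} $\vol_{CT}(L)$.
\end{definition}

In \cite{AEG} the pairs are also required to be prime, which is automatic since a hyperbolic link complement has no essential annulus. The volume of a pair is unique by Mostow--Prasad rigidity, and the set of such volumes is well-ordered (see \cite{Thurston}), as one sees by doubling along the geodesic boundary. So these invariants exist as soon as one suitable diagram does. That such a diagram always exists is the main theorem of \cite{AEG}.

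The proof there (we refer to the arXiv version) rests on two theorems from \cite{AAH}, one saying that prime fully alternating links are hyperbolic and one detecting primeness in a projection. These generalize work of Menasco \cite{Menasco}, and the first depends on Thurston's hyperbolization theorem. The authors of \cite{AEG} extend the first theorem to the projective plane and Klein bottle, treat the exceptional $2$-braids separately, and achieve primeness by an induction on subcodes of the Gauss code.

In this paper, we replace all of these steps by one observation: the diagram can be chosen so that its Turaev surface has only two faces. The two faces then have the same number of sides, and the hyperbolic structure can simply be written down.

Both halves of the argument have precedents. In \cite[Lemma 5.1]{DFKLS}, Dasbach, Futer, Kalfagianni, Lin and Stoltzfus use Type II Reidemeister moves to reduce the $A$ state to a single circle, at the cost of adding circles to the $B$ state; see also \cite{AAC}. We insert a kink before each such move so that the other state is unaffected. (Kinks followed by a Type II move appear in \cite{AEG} too, in the proof that the Turaev spectrum is not discrete.) The geometric half is not new for orientable surfaces, where it is a special case of the bipyramid decomposition of tiling links due to Adams, Calderon and Mayer \cite[Theorem 4.4]{ACM}. The right-angled case has been studied further in \cite{KK} and \cite{FKK}. We prove what we need from scratch, for orientable and nonorientable surfaces at once. Our contribution is the reduction of an arbitrary link to this case.

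In Section 2, we construct the diagram. In Section 3, we construct the metric and deduce the theorem. Section 4 records the volume bound that the proof provides.

\section{Faces of Turaev surfaces}

The \emph{$A$ state} of a diagram is the collection of circles obtained by smoothing every crossing so that one turns left on arriving along the overstrand and right on arriving along the understrand. The \emph{$B$ state} uses the opposite rule. Virtual crossings are passed straight through. Each state runs along every edge exactly once.

As is well known, the faces of $S_T(D)$ correspond to the circles of these two states. To see this, walk along the boundary of the disks and bands, turning left or right at each crossing according to which side of the band we are on. Across an untwisted band, both the direction of the turn and the type of strand on which we arrive are the same as at the previous crossing. Across a twisted band, both change. Thus each boundary circle obeys one of the two rules throughout.

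\begin{lemma}\label{twofaces}
Every link $L$ has a diagram with at least three crossings whose $A$ state and $B$ state are each a single circle. If $L$ is classical, there is a classical such diagram.
\end{lemma}

\begin{proof}
Start with any diagram $D$ of $L$, classical if $L$ is, and add kinks until it has at least three crossings. Let $a$ and $b$ be the numbers of circles in its $A$ and $B$ states, and suppose $a>1$.

Join two different $A$ circles by an arc in the plane that is transverse to $D$ and misses all classical and virtual crossings. Among the points where this arc meets $D$, some two consecutive ones lie on different $A$ circles. So there is an arc $\gamma$ that meets $D$ only at its endpoints, and these lie on strands $s$ and $t$ belonging to different $A$ circles.

Put a kink in $s$ at the end of $\gamma$, choosing its crossing so that the $B$ smoothing splits off the loop. Then push the loop along $\gamma$ and over $t$ by a Type II Reidemeister move, as in Figure \ref{fig:move}. In either state, the two crossings of the Type II move are smoothed one horizontally and one vertically, and the effect is to join the loop to $t$ by a band. In the $A$ state the loop is part of $s$, so two different circles are merged. In the $B$ state the loop is a new circle, which the band absorbs into the circle through $t$. Hence $(a,b)$ becomes $(a-1,b)$.

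If $b>1$, the same argument with $A$ and $B$ exchanged turns $(a,b)$ into $(a,b-1)$. After $a+b-2$ moves we reach $(1,1)$. Each move adds three crossings and no virtual crossings.
\end{proof}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.85,thick]
\draw (0,-1)--(0,1) node[above]{$s$};
\draw (1.6,-1)--(1.6,1) node[above]{$t$};
\draw[dashed,thin] (0,0)--node[above]{$\gamma$}(1.6,0);
\draw[->] (2.1,0)--(2.9,0);
\begin{scope}[xshift=3.4cm]
\draw (2,1)--(2,0.6) (2,0.3)--(2,-0.3) (2,-0.6)--(2,-1);
\draw (0,1) to[out=-90,in=135] (0.6,0) to[out=-45,in=180] (1.4,-0.45)
  -- (2.1,-0.45) arc (-90:90:0.45) -- (1.4,0.45) to[out=180,in=45] (0.72,0.12);
\draw (0.48,-0.12) to[out=-135,in=90] (0,-1);
\end{scope}
\begin{scope}[xshift=7.8cm]
\draw (0,1) .. controls (0,0) and (1.6,0) .. (1.6,1);
\draw (0,-1) .. controls (0,0) and (1.6,0) .. (1.6,-1);
\node at (0.8,-1.4) {$A$ state};
\end{scope}
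\begin{scope}[xshift=10.8cm]
\draw (0,-1)--(0,1) (1.6,-1)--(1.6,1);
\node at (0.8,-1.4) {$B$ state};
\end{scope}
\end{tikzpicture}
\caption{The move, and the two states of the resulting tangle up to isotopy.}
\label{fig:move}
\end{figure}

\section{Existence of Turaev volume for classical and virtual links}

We first describe the polyhedron that will correspond to a face. Let $m\geq5$ and $\theta=\pi/m$. In the Klein model of $\mathbb{H}^3$, define $P_m$ by
\[
x\cos 2j\theta+y\sin 2j\theta+|z|\sin\theta\leq\cos\theta\quad (j=1,\dots,m),
\qquad |z|\leq\tan\theta .
\]
The first $m$ inequalities describe a Euclidean bipyramid with apexes at $z=\pm\cot\theta$, whose equator is a regular $m$-gon inscribed in the unit circle. Since $\tan\theta<1<\cot\theta$, the last inequality truncates both apexes. There remain two $m$-gons and $2m$ quadrilaterals, which we call the \emph{lateral faces}.

\begin{lemma}\label{polyhedron}
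The polyhedron $P_m$ has finite volume, its ideal vertices are those on the equator, and all its dihedral angles are $\pi/2$. Any combinatorial identification of two lateral faces that matches their equatorial edges is realized by an isometry of $P_m$ fixing the origin.
\end{lemma}

\begin{proof}
The equatorial vertices lie on the unit sphere. The other vertices satisfy
\[
x^2+y^2+z^2=(1-\tan^2\theta)^2+\tan^2\theta<1,
\]
so they are finite, and $P_m$ has finite volume. In the Klein model, the planes $u\cdot p=c$ and $u'\cdot p=c'$ are perpendicular when $u\cdot u'=cc'$. For an equatorial edge, an edge leaving the equator, and an edge of an $m$-gon, this condition reads respectively
\[
1-\sin^2\theta=\cos^2\theta,\qquad
\cos2\theta+\sin^2\theta=\cos^2\theta,\qquad
\sin\theta=\cos\theta\tan\theta,
\]
and all three hold. Finally, the dihedral symmetries of the equator and the reflection in $z=0$ lie in $O(3)$, so they are hyperbolic isometries. The group they generate is transitive on the lateral faces, and contains for each one a reflection exchanging its two ideal vertices.
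\end{proof}

\begin{proposition}\label{gluing}
Let $K$ be a fully alternating link in the thickened surface $M$ over $S$, and suppose every face of its projection has $m$ sides, where $m\geq5$. Then $K$ is tg-hyperbolic, and $M\setminus K$ is made of one copy of $P_m$ for each face.
\end{proposition}

\begin{proof}
With $n$ crossings there are $4n/m$ faces, so $\chi(S)=4n/m-n<0$. Position $K$ to meet the fiber over each crossing at heights $\pm\frac12$. It divides this fiber into a \emph{middle segment} and two \emph{outer segments}.

Cut $M$ along all the fibers over the projection of $K$. A bundle over a disk is trivial, so we obtain a prism $F\times[-1,1]$ for each face, where $F$ is an $m$-gon with vertices $v_j$, $j\in\mathbb{Z}/m$. Let $\lambda_j$ be the arc of $K$ over the side $v_jv_{j+1}$. The two sides at $v_j$ belong to different strands of a crossing, and $K$ alternates. So, after reversing $[-1,1]$ if necessary, every $\lambda_j$ runs from $(v_j,-\frac12)$ to $(v_{j+1},\frac12)$. It divides the rectangle over $v_jv_{j+1}$ into two \emph{walls}. See Figure \ref{fig:prism}.

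Shrink each of the disjoint arcs $\lambda_j$ to a point, which does not change the homeomorphism type of the prism with $K$ removed. The middle segments now form a cycle through the points $\lambda_j$, and the two walls over $v_jv_{j+1}$ become quadrilaterals with vertices
\[
\lambda_{j-1},\ \lambda_j,\ (v_{j+1},1),\ (v_j,1)
\qquad\text{and}\qquad
\lambda_j,\ \lambda_{j+1},\ (v_{j+1},-1),\ (v_j,-1).
\]
Thus the prism with $K$ removed is combinatorially $P_m$. The $\lambda_j$ are the ideal vertices, the middle segments form the equator, and the walls are the lateral faces. We recover $M\setminus K$ by gluing the walls in pairs, matching middle segments with middle segments. The unglued $m$-gons make up $\partial M$.

Give each prism the metric of $P_m$, and use Lemma \ref{polyhedron} to realize each gluing by an isometry of $P_m$. Going once around a segment, these isometries compose to one that fixes both ends of the segment and the origin, and so fixes the segment pointwise. Hence the glued space is still $M\setminus K$. Each segment is surrounded by four right dihedral angles, one for each corner at its crossing, for a total of $2\pi$. Two right dihedral angles meet along each edge in $\partial M$, for a total of $\pi$, and four right-angled corners form a half-ball at each vertex in $\partial M$. We therefore have a hyperbolic metric of finite volume on $M\setminus K$ with totally geodesic boundary.

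It remains to check completeness. The gluings preserve distance to the origin of $P_m$, so this distance defines a function on $M\setminus K$. The function is $1$-Lipschitz and its sublevel sets are compact. Every Cauchy sequence therefore stays in a compact set, and converges.
\end{proof}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[x=1.5cm,y=1.2cm]
\fill[gray!25] (1,1)--(1,-0.5)--(2,0.5)--(2,1)--cycle;
\draw (-0.2,1)--(3.2,1) (-0.2,-1)--(3.2,-1);
\foreach \i in {0,1,2,3} {\draw (\i,-1)--(\i,1);}
\foreach \i in {0,1,2} {\draw[line width=2pt] (\i,-0.5)--({\i+1},0.5);}
\node at (0.6,-0.35) {$\lambda_{j-1}$};
\node at (1.6,-0.35) {$\lambda_j$};
\node at (2.6,-0.35) {$\lambda_{j+1}$};
\node[below] at (1,-1) {$v_j$};
\node[below] at (2,-1) {$v_{j+1}$};
\draw[->,thick] (3.5,0)--(4.1,0);
\begin{scope}[xshift=6.9cm]
\fill[gray!25] (1,1)--(0.5,0)--(1.5,0)--(2,1)--cycle;
\draw (-0.2,1)--(3.2,1) (-0.2,0)--(3.2,0) (-0.2,-1)--(3.2,-1);
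\foreach \i in {0,1,2} {
  \draw (\i,-1)--({\i+1},1);
  \draw[fill=white,thick] ({\i+0.5},0) circle (2.5pt);}
\node at (0.75,-0.3) {$\lambda_{j-1}$};
\node at (1.65,-0.3) {$\lambda_j$};
\node at (2.75,-0.3) {$\lambda_{j+1}$};
\node[below] at (1,-1) {$v_j$};
\node[below] at (2,-1) {$v_{j+1}$};
\end{scope}
\end{tikzpicture}
\caption{The side of a prism before and after shrinking the arcs of $K$. One wall is shaded.}
\label{fig:prism}
\end{figure}

The main theorem of \cite{AEG} now follows.

\begin{theorem}\label{main}
Every classical or virtual link $L$ has a diagram whose Turaev surface-link pair is tg-hyperbolic, and a classical link has a classical such diagram. Consequently $\vol_T(L)$ is defined for all links, and $\vol_{CT}(L)$ for all classical links.
\end{theorem}

\begin{proof}
Let $D$ be the diagram given by Lemma \ref{twofaces}, with $n\geq3$ crossings. It is connected, since its $A$ state is. Each of its two state circles runs once along all $2n$ edges, so $S_T(D)$ has two faces, each with $2n\geq6$ sides. By Proposition \ref{gluing}, the link $L_T(D)$ is tg-hyperbolic.
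\end{proof}

\section{Some bounds on Turaev volumes}

The pair just constructed has volume $2\,\vol(P_{2n})$, which depends only on the number of crossings. Counting crossings gives a bound.

\begin{corollary}
Suppose $L$ has a connected diagram $D$ with $c\geq3$ crossings, and let $n=4c+3\chi(S_T(D))-6$. Then $\vol_T(L)\leq2\,\vol(P_{2n})$. If $D$ is classical, the same bound holds for $\vol_{CT}(L)$.
\end{corollary}

\begin{proof}
We have $\chi(S_T(D))=a+b-c$, so the $a+b-2$ moves of Lemma \ref{twofaces} produce a diagram with $c+3(a+b-2)=n$ crossings.
\end{proof}

\begin{example}
The standard trefoil diagram has $c=3$ and $a+b=5$. Three moves give a diagram with $12$ crossings, whose Turaev surface has genus $6$. The link complement consists of two copies of $P_{24}$. We make no claim that this is efficient: hyperbolic pairs of genus one for the trefoil are listed in \cite{AEG}.
\end{example}

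\begin{thebibliography}{10}

\bibitem{AAC}
S. Abernathy, C. Armond, M. Cohen, O. T. Dasbach, H. Manuel, C. Penn, H. M. Russell and N. W. Stoltzfus,
\emph{A reduced set of moves on one-vertex ribbon graphs coming from links}, arXiv:1112.5172.

\bibitem{AAH}
C. Adams, C. Albors-Riera, B. Haddock, Z. Li, D. Nishida, B. Reinoso and L. Wang,
\emph{Hyperbolicity of links in thickened surfaces}, Topology Appl. 256 (2019), 262--278.

\bibitem{ACM}
C. Adams, A. Calderon and N. Mayer,
\emph{Generalized bipyramids and hyperbolic volumes of alternating $k$-uniform tiling links}, Topology Appl. 271 (2020); arXiv:1709.00432.

\bibitem{AEG}
C. Adams, O. Eisenberg, J. Greenberg, K. Kapoor, Z. Liang, K. O'Connor, N. Pacheco-Tallaj and Y. Wang,
\emph{Turaev hyperbolicity of classical and virtual knots}, Algebr. Geom. Topol. 21 (2021), 3459--3482; arXiv:1912.09435.

\bibitem{DFKLS}
O. T. Dasbach, D. Futer, E. Kalfagianni, X.-S. Lin and N. W. Stoltzfus,
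\emph{Alternating sum formulae for the determinant and other link invariants}, J. Knot Theory Ramifications 19 (2010); arXiv:math/0611025.

\bibitem{FKK}
D. Futer and R. Kaplan-Kelly,
\emph{Arithmeticity and commensurability of links in thickened surfaces}, arXiv:2409.00490.

\bibitem{KK}
R. Kaplan-Kelly,
\emph{Right-angled links in thickened surfaces}, arXiv:2203.08963.

\bibitem{Menasco}
W. Menasco,
\emph{Closed incompressible surfaces in alternating knot and link complements}, Topology 23 (1984), 37--44.

\bibitem{Thurston}
W. P. Thurston,
\emph{The geometry and topology of three-manifolds}, lecture notes, Princeton University, 1978--1980.

\bibitem{Turaev}
V. G. Turaev,
\emph{A simple proof of the Murasugi and Kauffman theorems on alternating links}, Enseign. Math. (2) 33 (1987), 203--225.

\end{thebibliography}

\end{document}
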